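\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\rB}{\mathrm B}
\newcommand{\rC}{\mathrm C}
\newcommand{\rF}{\mathrm F}
\newcommand{\rK}{\mathrm K}
\newcommand{\rL}{\mathrm L}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\newcommand{\rU}{\mathrm U}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\qb}{\mathbf b}
\newcommand{\qc}{\mathbf c}
\newcommand{\qt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
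\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmm}{Theorem}

\title{Distributive laws arising from a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kowalzig, Kr\"ahmer and Slevin, lifting a comonad
through an adjunction produces a mixed distributive law and a
distributive law between comonads. We give a short, self-contained
proof. The two laws are halves of morphisms in a monoidal category of
squares, and a universal property shows that these morphisms are
determined by their other halves. All eight axioms then hold because
they hold for identity transformations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and aim}
Distributive laws go back to Beck \cite{Bec69}, and entered cyclic
homology when B\"ohm and \c Stefan \cite{BS08} used them to construct
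duplicial objects. Kowalzig, Kr\"ahmer and Slevin \cite{KKS15} traced
the laws behind the cyclic homology of algebras and of Hopf algebroids
to one source, the lift of a comonad through an adjunction. Their
construction remains the starting point of recent work such as
\cite{BBK25,BT26}. The purpose of this note is to simplify its proof.

\subsection{Distributive laws from lifts}
The result in question is \cite[Theorem~2.9]{KKS15}, which is
Theorem~2.5 in the arXiv version. In brief, it says:

\begin{thmm}
Let $\rF\dashv\rU$ generate the monad $\bB$ and the comonad $\bT$.
Let $\Omega\colon\rC\rU\to\rU\rS$ be a lax isomorphism between
comonads $\bC$ and $\bS$, with mate $\Lambda\colon\rF\rC\to\rS\rF$.
Then
\[
  \theta=\Omega^{-1}\rF\circ\rU\Lambda\colon\rB\rC\to\rC\rB,
  \qquad
  \chi=\Lambda\rU\circ\rF\Omega^{-1}\colon\rT\rS\to\rS\rT
\]
are a mixed distributive law and a comonad distributive law,
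respectively.
\end{thmm}

The full statement also treats lifts of bare endofunctors, and
characterises each of $\theta$ and $\chi$ by an equation. All of this
is proved in Theorem~\ref{main}.

\subsection{The method}
In \cite{KKS15}, the axioms are established by diagram chases and by
the fact that the mate of a lax morphism is colax. The shortest
alternative known to us is Kelly's doctrinal adjunction \cite{Kel74}.
One shows that $\Lambda$ respects the counits and the
comultiplications, and that the unit and counit of $\rF\dashv\rU$ are
compatible with $\Lambda$ and $\Omega^{-1}$. The adjunction then lifts
to Street's $2$-category of comonads \cite{Str72}, where it generates
a monad and a comonad, and these are unpacked as distributive laws.

We start instead from the two characterising equations. They say that
$(\theta,\id)$ and $(\id,\chi)$ are morphisms in a monoidal category
whose morphisms are pairs of natural transformations. Each of the
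eight axioms compares two such pairs. One component of the two pairs
is visibly the same, and by Lemma~\ref{key} it determines the other.

Thus the four compatibilities of $\Lambda$ listed above are not
needed, and neither is the $2$-category of comonads. We use nothing
about $\Lambda$ except its definition, and the lemma that gives the
axioms also gives the formulas for $\theta,\chi$ and their uniqueness.
The only inputs are naturality and the triangle identities.

\subsection{Related work}
The ingredients are familiar. Squares and their pasting are treated in
\cite{KS74}. The closest earlier work is Slevin's thesis
\cite[Section~2.3]{Sle16}, which extends the theorem to arbitrary
$2$-categories and to pairs of adjunctions. It uses $2$-categories of
squares, in which a morphism of (co)monads becomes a (co)monad; our
monoidal category is a hom-category of one of these.

Deducing axioms from a universal property in such a category is the
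standard way to construct codensity monads, see Leinster
\cite[Section~5]{Lei13} and also \cite{Str72}. Indeed,
Lemma~\ref{key}(1) is a relative form of the fact that $\rU\rF$ is the
codensity monad of $\rU$. What we add is the observation that this
property and its dual yield the whole theorem at once.

\section{Squares}\label{squares}

Throughout, $\rF\colon\cA\to\cB$ is left adjoint to
$\rU\colon\cB\to\cA$, with unit $\eta$ and counit $\eps$. The
associated monad $\bB=(\rB,\mu,\eta)$ and comonad
$\bT=(\rT,\Delta,\eps)$ are given by
\[
  \rB=\rU\rF,\quad \mu=\rU\eps\rF,\qquad
  \rT=\rF\rU,\quad \Delta=\rF\eta\rU .
\]
Juxtaposition denotes horizontal composition, and $\circ$ denotes
vertical composition.

\subsection{The monoidal category $\Sq$}

\begin{defn}
A \emph{square} is a triple $(\rP,\rQ,e)$ of functors
$\rP\colon\cA\to\cA$ and $\rQ\colon\cB\to\cB$ and a natural
transformation $e\colon\rP\rU\to\rU\rQ$. It is \emph{strong} if $e$ is
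invertible. A \emph{morphism} $(\rP_1,\rQ_1,e_1)\to(\rP_2,\rQ_2,e_2)$
is a pair of natural transformations $\alpha\colon\rP_1\to\rP_2$ and
$\beta\colon\rQ_1\to\rQ_2$ with
\[
  e_2\circ\alpha\rU=\rU\beta\circ e_1 .
\]
We call $\alpha$ its \emph{$\cA$-part} and $\beta$ its
\emph{$\cB$-part}.
\end{defn}

Morphisms compose componentwise, so we obtain a category $\Sq$.
Pasting defines an associative product of squares,
\[
  (\rP,\rQ,e)(\rP',\rQ',e'):=(\rP\rP',\ \rQ\rQ',\ e\rQ'\circ\rP e'),
\]
with unit $\one=(\id,\id,\id_\rU)$. Products of strong squares are
strong.

A morphism $(\alpha,\beta)$ as above can be whiskered on either side
with a square $(\rP,\rQ,e)$. That is, $(\rP\alpha,\rQ\beta)$ and
$(\alpha\rP,\beta\rQ)$ are morphisms between the corresponding
products, since by naturality of $e$ and of $\alpha$,
\begin{align*}
  e\rQ_2\circ\rP e_2\circ\rP\alpha\rU
  &=e\rQ_2\circ\rP\rU\beta\circ\rP e_1
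   =\rU\rQ\beta\circ e\rQ_1\circ\rP e_1,\\
  e_2\rQ\circ\rP_2e\circ\alpha\rP\rU
  &=e_2\rQ\circ\alpha\rU\rQ\circ\rP_1e
   =\rU\beta\rQ\circ e_1\rQ\circ\rP_1e .
\end{align*}
So $\Sq$ is strict monoidal, and all operations on morphisms are
performed on the two parts separately.

\subsection{The squares of the adjunction}
The adjunction provides two squares
\[
  \qb:=(\rB,\id,\rU\eps),\qquad \qt:=(\id,\rT,\eta\rU),
\]
and four morphisms
\begin{equation}\label{four}
\begin{aligned}
  (\eta,\id)&\colon\one\to\qb, &\qquad
  (\mu,\id)&\colon\qb\qb\to\qb,\\
  (\id,\eps)&\colon\qt\to\one, &
  (\id,\Delta)&\colon\qt\to\qt\qt .
\end{aligned}
\end{equation}
For the two on the left, the condition to be checked is the triangle
identity $\rU\eps\circ\eta\rU=\id$. For the two on the right, it is
$\rU\eps\circ\rU\eps\rF\rU=\rU\eps\circ\rU\rF\rU\eps$, respectively
$\eta\rU\rF\rU\circ\eta\rU=\rU\rF\eta\rU\circ\eta\rU$, and these are
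instances of naturality.

\subsection{The universal property}
For functors $\rK,\rL$ of the appropriate types, there are the usual
bijections
\begin{align}
  \Nat(\rK,\rL\rF)&\cong\Nat(\rK\rU,\rL), &
  \varphi&\mapsto\rL\eps\circ\varphi\rU, &
  \psi\rF\circ\rK\eta&\leftarrow\!\!\!\shortmid\,\psi,
  \label{bijA}\\
  \Nat(\rF\rK,\rL)&\cong\Nat(\rK,\rU\rL), &
  \varphi&\mapsto\rU\varphi\circ\eta\rK, &
  \eps\rL\circ\rF\psi&\leftarrow\!\!\!\shortmid\,\psi .
  \label{bijB}
\end{align}
The second is the adjunction itself, applied to components. The maps
in the first are mutually inverse because
\begin{align*}
  \rL\eps\rF\circ\varphi\rU\rF\circ\rK\eta
  &=\rL\eps\rF\circ\rL\rF\eta\circ\varphi=\varphi,\\
  \rL\eps\circ\psi\rF\rU\circ\rK\eta\rU
  &=\psi\circ\rK\rU\eps\circ\rK\eta\rU=\psi .
\end{align*}

\begin{lem}\label{key}
Let $X=(\rP',\rQ',e')$ and $Y=(\rP,\rQ,e)$ be squares, with $Y$
strong.
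\begin{enumerate}
\item Every $\beta\colon\rQ'\to\rQ$ is the $\cB$-part of exactly one
morphism $X\to Y\qb$. Its $\cA$-part is
$(e^{-1}\circ\rU\beta\circ e')\rF\circ\rP'\eta$.
\item Every $\alpha\colon\rP\to\rP'$ is the $\cA$-part of exactly one
morphism $\qt Y\to X$. Its $\cB$-part is
$\eps\rQ'\circ\rF(e'\circ\alpha\rU\circ e^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y\qb=(\rP\rB,\rQ,e\circ\rP\rU\eps)$ and
$\qt Y=(\rP,\rT\rQ,\eta\rU\rQ\circ e)$. So a pair $(\alpha,\beta)$ is
a morphism $X\to Y\qb$, respectively $\qt Y\to X$, precisely when
\begin{align}
  \rP\rU\eps\circ\alpha\rU&=e^{-1}\circ\rU\beta\circ e',
  \label{condA}\\
  \text{respectively}\qquad
  \rU\beta\circ\eta\rU\rQ&=e'\circ\alpha\rU\circ e^{-1}.
  \label{condB}
\end{align}
Solve \eqref{condA} for $\alpha$ using \eqref{bijA}, and
\eqref{condB} for $\beta$ using \eqref{bijB}.
\end{proof}

\section{Distributive laws}

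\subsection{The axioms}
Let $\rC$ and $\rS$ be endofunctors of $\cA$ and $\cB$. We follow the
terminology of \cite{KKS15}.

\begin{defn}
Natural transformations $\theta\colon\rB\rC\to\rC\rB$ and
$\chi\colon\rT\rS\to\rS\rT$ are \emph{lax endomorphisms} of $\bB$,
respectively $\bT$, if
\begin{align}
  \theta\circ\eta\rC&=\rC\eta, &
  \theta\circ\mu\rC&=\rC\mu\circ\theta\rB\circ\rB\theta,
  \label{thB}\\
  \rS\eps\circ\chi&=\eps\rS, &
  \rS\Delta\circ\chi&=\chi\rT\circ\rT\chi\circ\Delta\rS .
  \label{chT}
\end{align}
Given comonads $\bC=(\rC,\Delta^\rC,\eps^\rC)$ and
$\bS=(\rS,\Delta^\rS,\eps^\rS)$, they are a \emph{mixed distributive
law}, respectively a \emph{comonad distributive law}, if in addition
\begin{align}
  \eps^\rC\rB\circ\theta&=\rB\eps^\rC, &
  \Delta^\rC\rB\circ\theta&=\rC\theta\circ\theta\rC\circ\rB\Delta^\rC,
  \label{thC}\\
  \eps^\rS\rT\circ\chi&=\rT\eps^\rS, &
  \Delta^\rS\rT\circ\chi&=\rS\chi\circ\chi\rS\circ\rT\Delta^\rS .
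  \label{chS}
\end{align}
Finally, $\Omega\colon\rC\rU\to\rU\rS$ is a \emph{lax morphism of
comonads} if
\begin{equation}\label{lax}
  \eps^\rC\rU=\rU\eps^\rS\circ\Omega,\qquad
  \Omega\rS\circ\rC\Omega\circ\Delta^\rC\rU=\rU\Delta^\rS\circ\Omega .
\end{equation}
\end{defn}

\subsection{The laws attached to a lift}
The \emph{mate} of $\Omega\colon\rC\rU\to\rU\rS$ is the transformation
corresponding to $\Omega\rF\circ\rC\eta$ under \eqref{bijB}, that is,
\[
  \Lambda:=\eps\rS\rF\circ\rF\Omega\rF\circ\rF\rC\eta
  \colon\rF\rC\to\rS\rF .
\]

\begin{thm}[\cite{KKS15}]\label{main}
Let $\rC\colon\cA\to\cA$ and $\rS\colon\cB\to\cB$ be functors and
$\Omega\colon\rC\rU\to\rU\rS$ a natural isomorphism. Put
$\theta:=\Omega^{-1}\rF\circ\rU\Lambda$ and
$\chi:=\Lambda\rU\circ\rF\Omega^{-1}$. Then:
\begin{enumerate}
\item $\theta$ is a lax endomorphism of $\bB$.
\item $\chi$ is a lax endomorphism of $\bT$.
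\item $\theta$ is the only natural transformation $\rB\rC\to\rC\rB$
with
\[
  \rC\rU\eps\circ\theta\rU=\Omega^{-1}\circ\rU\eps\rS\circ\rU\rF\Omega .
\]
\item $\chi$ is the only natural transformation $\rT\rS\to\rS\rT$ with
\[
  \rU\chi\circ\eta\rU\rS=\Omega\rF\rU\circ\rC\eta\rU\circ\Omega^{-1}.
\]
\item If $\rC,\rS$ underlie comonads and $\Omega$ is a lax morphism of
comonads, then $\theta$ is a mixed distributive law and $\chi$ is a
comonad distributive law.
\end{enumerate}
\end{thm}

\begin{proof}
The square $\qc:=(\rC,\rS,\Omega)$ is strong, and
\[
  \qb\qc=(\rB\rC,\ \rS,\ \rU\eps\rS\circ\rU\rF\Omega),\qquad
  \qc\qt=(\rC,\ \rS\rT,\ \Omega\rF\rU\circ\rC\eta\rU).
\]
By Lemma~\ref{key} with $Y=\qc$, there is a unique morphism
$\qb\qc\to\qc\qb$ with $\cB$-part $\id_\rS$, and a unique morphism
$\qt\qc\to\qc\qt$ with $\cA$-part $\id_\rC$. Their other parts are
\begin{align*}
  (\Omega^{-1}\circ\rU\eps\rS\circ\rU\rF\Omega)\rF\circ\rU\rF\rC\eta
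  &=\Omega^{-1}\rF\circ\rU\Lambda=\theta,\\
  \eps\rS\rF\rU\circ\rF(\Omega\rF\rU\circ\rC\eta\rU\circ\Omega^{-1})
  &=\Lambda\rU\circ\rF\Omega^{-1}=\chi .
\end{align*}
Here \eqref{condA} and \eqref{condB} are the equations in (3) and (4),
so these two claims are proved. We now have morphisms
\begin{equation}\label{laws}
  (\theta,\id)\colon\qb\qc\to\qc\qb,\qquad
  (\id,\chi)\colon\qt\qc\to\qc\qt .
\end{equation}
In the situation of (5), the hypothesis \eqref{lax} says exactly that
we also have morphisms
\begin{equation}\label{comonad}
  (\eps^\rC,\eps^\rS)\colon\qc\to\one,\qquad
  (\Delta^\rC,\Delta^\rS)\colon\qc\to\qc\qc .
\end{equation}

Read each of the axioms \eqref{thB}--\eqref{chS} in $\Sq$: replace
$\rB$ by $\qb$, $\rT$ by $\qt$, both $\rC$ and $\rS$ by $\qc$, and
each transformation by the pair in \eqref{four}, \eqref{laws} or
\eqref{comonad} that bears its name. The two sides of the axiom become
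parallel morphisms, and it suffices to show that these are equal.

In the axioms for $\theta$, the target is $\qb$, $\qc\qb$ or
$\qc\qc\qb$, so by Lemma~\ref{key}(1) we need only compare
$\cB$-parts. On passing to $\cB$-parts, $\qb$ becomes the identity
functor and $\eta,\mu,\theta$ become identities. The four axioms
therefore reduce to
\[
  \id_\rS=\id_\rS,\qquad \id_\rS=\id_\rS,\qquad
  \eps^\rS=\eps^\rS,\qquad \Delta^\rS=\Delta^\rS .
\]

In the axioms for $\chi$, the source is always $\qt\qc$, so by
Lemma~\ref{key}(2) we need only compare $\cA$-parts. On passing to
$\cA$-parts, $\qt$ becomes the identity functor and $\eps,\Delta,\chi$
become identities. The four axioms therefore reduce to
\[
  \id_\rC=\id_\rC,\qquad \id_\rC=\id_\rC,\qquad
  \eps^\rC=\eps^\rC,\qquad \Delta^\rC=\Delta^\rC .
\]
The axioms \eqref{thB} and \eqref{chT} do not involve
\eqref{comonad}, so we have proved (1) and (2) as well as (5).
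\end{proof}

\begin{exa}
To illustrate the last step, the second axiom in \eqref{thC} is the
$\cA$-part of the diagram
\[
\xymatrix@C=6em{
  \qb\qc \ar[r]^-{(\theta,\,\id)}
         \ar[d]_-{(\rB\Delta^\rC,\,\Delta^\rS)}
  & \qc\qb \ar[r]^-{(\Delta^\rC\rB,\,\Delta^\rS)}
  & \qc\qc\qb \\
  \qb\qc\qc \ar[rr]_-{(\theta\rC,\,\id)}
  && \qc\qb\qc \ar[u]_-{(\rC\theta,\,\id)}
}
\]
in $\Sq$. Both paths have $\cB$-part $\Delta^\rS$, and $\qc\qc$ is
strong, so the diagram commutes by Lemma~\ref{key}(1).
\end{exa}

\begin{thebibliography}{BBK25}

\bibitem[BBK25]{BBK25}
I.~Bartulovi\'c, J.~Boiquaye, and U.~Kr\"ahmer, \emph{Duplicial
functors, descent categories and generalized Hopf modules}, (2025),
{\tt arXiv:2501.14561}.

\bibitem[Bec69]{Bec69}
J.~Beck, \emph{Distributive laws}, Seminar on Triples and Categorical
Homology Theory, Lecture Notes in Math., vol.~80, Springer, 1969,
pp.~119--140.

\bibitem[B\c{S}08]{BS08}
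G.~B\"ohm and D.~\c Stefan, \emph{(Co)cyclic (co)homology of
bialgebroids: an approach via (co)monads}, Comm. Math. Phys.
\textbf{282} (2008), no.~1, 239--286.

\bibitem[BT26]{BT26}
J.~Boiquaye and R.~Twum, \emph{Duplicial sets, crossed $G$-sets and
descent categories}, (2026), {\tt arXiv:2605.27092}.

\bibitem[Kel74]{Kel74}
G.~M.~Kelly, \emph{Doctrinal adjunction}, Category Seminar (Sydney,
1972/1973), Lecture Notes in Math., vol.~420, Springer, 1974,
pp.~257--280.

\bibitem[KKS15]{KKS15}
N.~Kowalzig, U.~Kr\"ahmer, and P.~Slevin, \emph{Cyclic homology
arising from adjunctions}, Theory Appl. Categ. \textbf{30} (2015),
no.~32, 1067--1095, {\tt arXiv:1504.07434}.

\bibitem[KS74]{KS74}
G.~M.~Kelly and R.~Street, \emph{Review of the elements of
$2$-categories}, Category Seminar (Sydney, 1972/1973), Lecture Notes
in Math., vol.~420, Springer, 1974, pp.~75--103.

\bibitem[Lei13]{Lei13}
T.~Leinster, \emph{Codensity and the ultrafilter monad}, Theory Appl.
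Categ. \textbf{28} (2013), no.~13, 332--370.

\bibitem[Sle16]{Sle16}
P.~Slevin, \emph{$2$-categories and cyclic homology}, Ph.D. thesis,
University of Glasgow, 2016, {\tt arXiv:1605.08992}.

\bibitem[Str72]{Str72}
R.~Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra
\textbf{2} (1972), no.~2, 149--168.

\end{thebibliography}

\end{document}
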